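\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{slashed}

\begin{document}

\begin{center}
\textbf{Charge Dependence of the Pion-Nucleon Coupling Constants\\
at Fourth Order of the Chiral Expansion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent The dependence of the three pion-nucleon coupling constants on the pion and nucleon masses is derived from the low-energy effective theory of QCD and QED. Both independent ratios of the couplings are obtained in closed form through fourth chiral order, with virtual photons included and with an infrared-finite definition of the charged-pion coupling. The fourth-order terms contain no unknown parameters. Each ratio retains one third-order constant, which is not calculated here. When the $\Delta$ isobar is included with spin-flavor symmetric couplings, the one-loop effect of the pion and nucleon mass differences is finite without any cutoff. It raises the ratio of the charged-pion to the neutral-pion coupling by $0.06\%$, sixty times less than the proposed law $f\propto M_Nm_\pi$.\bigskip

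\noindent PACS numbers: 13.75.Gx, 13.75.Cs, 12.39.Fe, 13.40.Ks\bigskip

1. The longest-range nuclear force is fixed by three pseudovector coupling constants: $f_p$ and $f_n$ for the neutral pion, and $f_c$ for the charged pion. One also writes $f_0^2=f_pf_n$. Whether these constants differ has been debated for decades [1, 2]. Neutron-proton charge-exchange data gave the pseudoscalar value $g_c^2=14.52(26)$ [3], while pionic atoms give about $13.7$ [4]. The Granada analysis found $f_0^2-f_p^2=0.0029(10)$ [5]. The analysis of nucleon-nucleon ($NN$) data by Reinert, Krebs and Epelbaum [6] gives
\begin{equation}
f_p^2=0.0770(5),\qquad f_0^2=0.0779(9),\qquad f_c^2=0.0769(5), \tag{1}
\end{equation}
with no significant splitting.

Babenko and Petrov [7] attributed the charge dependence to the hadron mass differences and postulated $f\propto M_Nm_\pi$. In terms of the pion masses $m_\pm$ and $m_0$, their law reads
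\begin{equation}
f_c/f_0=m_\pm/m_0=1.034,\qquad f_n/f_p=M_n/M_p. \tag{2}
\end{equation}
It gave them $g_c^2=14.52(13)$ and, with a Yukawa potential, good values of the $np$ and $nn$ scattering lengths. Earlier model calculations of the splitting include [8, 9].

The mass dependence can be calculated in chiral perturbation theory. The leading isospin-breaking vertices were classified in [10], and the pion-nucleon amplitude with isospin breaking was obtained at third order in [11, 12]. Work on the nuclear force [13--15] gives the pion-photon and two-pion exchange potentials but absorbs the vertex loops into fitted couplings. The next order deserves attention because Cirigliano \textit{et al.} [16] found there a shift of more than one percent in the axial charge $g_A$, caused by the pion mass difference. Its $\Delta$-isobar counterpart is studied in [17, 18]. A comparable splitting of the pion couplings would exceed the errors in (1).

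In the present work we calculate the complete fourth-order splitting, and we sum the leading $\Delta$ loops to all orders in $m_\pi/(M_\Delta-M_N)$. To our knowledge neither result has been given before. The third-order logarithms are rederived along the way and are not claimed as new.

2. We define the couplings as the on-shell strengths of the vertex
\begin{equation}
-\frac{\sqrt{4\pi}\,f}{m_\pm}\,\bar N\gamma^\mu\gamma_5\tau_aN\,\partial_\mu\pi_a , \tag{3}
\end{equation}
with the same scaling mass in all channels. Let $M$ be the mean nucleon mass and $\delta M=M_n-M_p$. We use the standard counting $m_\pi\sim e\sim p$ and $m_{u,d}\sim\delta M\sim p^2$. Third and fourth order then mean corrections of relative size $p^2$ and $p^3$.

Soft photons turn the charged-pion pole into a branch point, so $f_c$ needs a more precise definition. We show in Section 5 that near $t=m_\pm^2$ the $np$ charge-exchange amplitude is the usual spin factor times
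\begin{equation}
\frac{f_c^2}{m_\pm^2-t}\left[1-\frac{2\alpha}{\pi}\Bigl(1-\frac{\pi z}{2}\Bigr)\ln\Bigl(1-\frac{t}{m_\pm^2}\Bigr)\right],\qquad
z=\frac{m_\pm}{2M}-\frac{\delta M}{m_\pm}, \tag{4}
\end{equation}
up to less singular terms. We take (4) as the definition of $f_c$. It is gauge invariant and infrared finite, and at $z=0$ it is the convention $\bar\gamma=0$ of [13].

Our first result is
\begin{equation}
\frac{f_c}{f_0}-1=C_T(\Lambda)+\Phi(m_\pm)-\Phi(m_0)+\delta_\gamma+O(p^4), \tag{5}
\end{equation}
\begin{equation}
\frac{f_n}{f_p}-1=C_S+\frac{g_A^2m_\pm\,\delta M}{4\pi F^2}+O(p^4), \tag{6}
\end{equation}
where
\begin{equation}
\Phi(m)=-\frac{g_A^2m^2}{32\pi^2F^2}\ln\frac{m^2}{\Lambda^2}
-\frac{m^3}{\pi F^2}\left[\frac{c_3+c_4}{6}+\frac{2-g_A^2}{32M}\right], \tag{7}
\end{equation}
\begin{equation}
\delta_\gamma=\frac{\alpha}{4\pi}\ln\frac{\Lambda^2}{m_\pm^2}-\frac{\alpha\mu_vm_\pm}{4M}
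+\frac{\alpha z}{2}\Bigl(\frac32-2\ln2\Bigr). \tag{8}
\end{equation}
Here $F$ is the pion decay constant, $\mu_v=1+\kappa_p-\kappa_n$ is the isovector magnetic moment, $c_3$ and $c_4$ are the measured second-order pion-nucleon constants, and $\Lambda$ is the renormalization scale. The constant $C_T$ is proportional to $e^2$, and $C_S$ is linear in $e^2$ and $m_d-m_u$. Neither depends on $m_u+m_d$.

No further constants occur, for the following reason. The on-shell vertex has one Lorentz structure and no free kinematic variable. Its local parts, namely the counterterms and the parts of loops with momenta of order $M$, are therefore power series in $m_u$, $m_d$ and $e^2$. They contribute at relative order $p^2$ and $p^4$, but not $p^3$. The term in $m_u+m_d$ cancels in the ratios. The term in $m_d-m_u$ is odd under charge symmetry and drops out of $f_c/f_0$. Two-loop graphs begin at relative order $p^4$. It thus suffices to find the nonanalytic parts of the one-loop graphs, and below we discard analytic terms.

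Our second result replaces the law (2). Include the $\Delta$ isobar, with excitation energy $\Delta=293$ MeV and the couplings specified in Section 4. At leading one-loop order and to first order in the pion and nucleon mass differences, these differences produce the finite splittings
\begin{equation}
\Bigl(\frac{f_c}{f_0}-1\Bigr)_{\rm mass}=\frac{g_A^2(m_\pm^2-m_0^2)}{16\pi^2F^2}
\left[\Bigl(r-\frac2r\Bigr)\ell(r)-2+\frac{\pi}{r}\right], \tag{9}
\end{equation}
\begin{equation}
\Bigl(\frac{f_n}{f_p}-1\Bigr)_{\rm mass}=-\frac{g_A^2m\,\delta M}{2\pi^2F^2}
\left[r+\ell(r)-\frac{\pi}{2}\right]. \tag{10}
\end{equation}
Here $m$ is the pion mass, $r=\Delta/m$, and $\ell(r)=\operatorname{arccosh}r/\sqrt{r^2-1}$.

3. We begin with the pion loops at $\delta M=0$. In the parametrization $U=\sigma+i\boldsymbol\tau\cdot\boldsymbol\pi/F$ the relevant leading interactions are [19, 20]
\begin{equation}
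\begin{split}
\mathcal L={}&\frac{(\boldsymbol\pi\cdot\partial_\mu\boldsymbol\pi)^2}{2F^2}
-\frac{1}{4F^2}\bar N\gamma^\mu\boldsymbol\tau\cdot(\boldsymbol\pi\times\partial_\mu\boldsymbol\pi)N\\
&-\frac{g_A}{2F}\bar N\gamma^\mu\gamma_5\boldsymbol\tau\cdot
\Bigl[\partial_\mu\boldsymbol\pi+\frac{\boldsymbol\pi(\boldsymbol\pi\cdot\partial_\mu\boldsymbol\pi)}{2F^2}\Bigr]N .
\end{split}\tag{11}
\end{equation}
Non-derivative four-pion vertices only renormalize the masses $m_1=m_2=m_\pm$ and $m_3=m_0$. The external pion has isospin index $a$ and momentum $q=P'-P$, and the loop pion has index $b$. All corrections are quoted relative to the tree vertex $\bar u'\slashed q\gamma_5u=2M\bar u'\gamma_5u$.

The nucleon wave-function factor is common to all three couplings and cancels in the ratios. The tadpoles cancel for each $a$ separately. Indeed, with $t_a=\langle0|\pi_a^2|0\rangle$, the three-pion vertex gives $t_a/2F^2$ and the pion wave-function factor gives $-t_a/2F^2$.

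For the other graphs write $\langle\dots\rangle=-16\pi^2i\int d^dk/(2\pi)^d\,(\dots)$ and
\[
D_b=k^2-m_b^2,\qquad D=k^2-2Pk,\qquad D'=k^2-2P'k .
\]
Feynman parameters give
\begin{equation}
\begin{aligned}
I_1&=\Bigl\langle\frac1{D_b}\Bigr\rangle=-m_b^2\ln\frac{m_b^2}{\Lambda^2},\\
I_2&=\Bigl\langle\frac1{D_bD}\Bigr\rangle=-\int_0^1dx\,\ln\frac{x^2M^2+(1-x)m_b^2}{\Lambda^2}
={\rm const}-\frac{\pi m_b}{M}+\dots,\\
I_3&=\Bigl\langle\frac1{D_bDD'}\Bigr\rangle\simeq-\int_0^1\frac{x\,dx}{x^2M^2+(1-x)m_b^2}
=-\frac1{M^2}\Bigl[\ln\frac M{m_b}+\frac{\pi m_b}{4M}+\dots\Bigr].
\end{aligned}\tag{12}
\end{equation}
The $q^2$ dependence of $I_3$ is suppressed by $q^2/M^2$ and enters the couplings at $O(p^4)$. We also need $\langle k^\mu/D_bD\rangle=\beta P^\mu$, where $2M^2\beta=m_b^2I_2-I_1$.

The identity
\[
(\slashed P-\slashed k-M)^{-1}\slashed k\gamma_5u=-(1-2M\slashed k/D)\gamma_5u
\]
and its conjugate reduce the graph with three Yukawa vertices to
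\begin{equation}
-\frac{g_A^2\eta_{ab}}{64\pi^2F^2}\,
\frac{\bigl\langle\bar u'\gamma_5(1-2M\slashed k/D')\,\slashed q\,(1+2M\slashed k/D)\,u/D_b\bigr\rangle}{\bar u'\gamma_5\slashed qu}. \tag{13}
\end{equation}
Here $\eta_{ab}=2\delta_{ab}-1$ comes from $\tau_b\tau_a\tau_b$. The four terms of the product give $I_1$, $2M^2\beta$, $2M^2\beta$ and $4M^2(m_b^2I_3-\beta)$. In the last one we used $\slashed k\slashed q\slashed k=(D-D')\slashed k-k^2\slashed q$. Their sum is $I_1+4M^2m_b^2I_3$, so this graph contributes
\begin{equation}
-\frac{g_A^2}{64\pi^2F^2}\sum_b\eta_{ab}\,m_b^2\Bigl[\ln\frac{m_b^2}{\Lambda^2}-\frac{\pi m_b}{M}\Bigr]. \tag{14}
\end{equation}

The two graphs with the two-pion vertex of (11) are equal and require $b\ne a$. By the same identity, each gives
\[
-\frac{1}{64\pi^2F^2}\,
\frac{\bigl\langle\bar u'(\slashed q-\slashed k)(1-2M\slashed k/D)\gamma_5u/D_b\bigr\rangle}{\bar u'\slashed q\gamma_5u}
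=-\frac{I_1+2M^2\beta+m_b^2I_2}{64\pi^2F^2}=-\frac{m_b^2I_2}{32\pi^2F^2}.
\]
Together they contribute
\begin{equation}
\frac1{16\pi F^2M}\sum_{b\ne a}m_b^3 . \tag{15}
\end{equation}

The second-order two-pion vertices are needed only for a static nucleon. The non-derivative ones, including those that break isospin, multiply $m_b^2I_2/M$ and enter at $O(p^4)$. The $c_2$ vertex is proportional to the external pion energy and also enters at that order. There remains the Hamiltonian
\[
H_2=\frac{c_3}{F^2}(\nabla\boldsymbol\pi)^2+\frac{c_4}{2F^2}\epsilon_{ijk}\epsilon_{abc}\sigma_k\tau_c\nabla_i\pi_a\nabla_j\pi_b .
\]
Replacing one $\nabla_i\pi_a$ by the external field $\varphi_i$ gives $Y_{jb}\nabla_j\pi_b$, where
\[
F^2Y_{jb}=2c_3\delta_{ab}\varphi_j+c_4\epsilon_{ijk}\epsilon_{abc}\sigma_k\tau_c\varphi_i .
\]
Second-order perturbation theory with $H_1=(g_A/2F)\sigma_j\tau_b\nabla_j\pi_b$ yields the operator
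\[
-\frac{g_A}{6F}\sum_{j,b}\{Y_{jb},\sigma_j\tau_b\}\int\frac{d^3k}{(2\pi)^3}\frac{k^2}{2(k^2+m_b^2)} .
\]
The integral is $m_b^3/8\pi$ in dimensional regularization. Summed over $j$, the anticommutator is $4F^{-2}[c_3\delta_{ab}-c_4(1-\delta_{ab})]\,\boldsymbol\sigma\cdot\boldsymbol\varphi\,\tau_a$. The relative correction is therefore
\begin{equation}
\frac1{6\pi F^2}\Bigl[c_4\sum_{b\ne a}m_b^3-c_3m_a^3\Bigr]. \tag{16}
\end{equation}
The sum of (14)--(16) equals $\Phi(m_a)$ plus a term independent of $a$. This establishes (7).

As a check, restore the nucleon wave-function correction [21], which is (14) with $\eta_{ab}$ replaced by $3$. For equal pion masses the cubic terms add up to
\[
\frac{m^3\,(3+3g_A^2-4Mc_3+8Mc_4)}{24\pi F^2M},
\]
the known cubic term of $g_A$ [22]. For $a=1$, to first order in $m_\pm^2-m_0^2$, they reproduce Eq.~(8) of [16].

4. The nucleon mass difference is needed only in the static limit. There the graphs with a leading two-pion vertex vanish, because their integrands are odd in $\mathbf k$. Only the Yukawa graphs remain, and we treat them with the $\Delta$ included. Let $H_1=X_{ia}\nabla_i\pi_a/2F$, where the $NN$, $N\Delta$ and $\Delta\Delta$ blocks of $X_{ia}$ are
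\begin{equation}
g_A\sigma_i\tau_a,\qquad \frac{3g_A}{\sqrt2}S_iT_a,\qquad \frac{g_A}{5}\Sigma_i\Theta_a . \tag{17}
\end{equation}
These are the spin-flavor couplings of large-$N_c$ QCD [23, 24]. The cancellations they cause between $N$ and $\Delta$ loops in the axial current are well known [24, 25], and we exploit the same mechanism. The matrices $\Sigma_i$ are twice the spin-$3/2$ generators, and the transition matrices obey
\[
S_jS_k^\dagger=\delta_{jk}-\tfrac13\sigma_j\sigma_k,\qquad
S_j\Sigma_iS_k^\dagger=\tfrac{5i}3\epsilon_{jik}+\tfrac13(4\delta_{jk}\sigma_i-\delta_{ij}\sigma_k-\delta_{ik}\sigma_j).
\]
The isospin matrices $T_a$ and $\Theta_a$ obey the same relations. We take the mass splitting to be $-\delta M\,I^3$ in both multiplets, where $I^3$ is the third component of isospin. The isotensor splitting of the $\Delta$ masses is a separate electromagnetic effect and is not included in (9).

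Between nucleon states, second-order perturbation theory gives
\begin{equation}
\delta X_{ia}=\frac1{12F^2}\sum_{j,b}\int\frac{d^3k}{(2\pi)^3}\frac{k^2}{2\omega_b}
\Bigl[X_{jb}GX_{ia}GX_{jb}-\tfrac12\{X_{ia},X_{jb}G^2X_{jb}\}\Bigr], \tag{18}
\end{equation}
with $\omega_b^2=k^2+m_b^2$. The energy denominator $G$ is $G_N=1/\omega$ for an intermediate nucleon and $G_\Delta=1/(\omega+\Delta)$ for an isobar. Emission of a pion of charge $Q$ shifts $\omega$ by $Q\,\delta M$ in $G$. For isospin matrices $O_b$, weighting by $Q$ replaces $\sum_bO_b(\dots)O_b$ by $-i[O_1(\dots)O_2-O_2(\dots)O_1]$. The algebra above gives the following factors, with the last two rows referring to the $\pi^0pp$ vertex.
\begin{center}
\begin{tabular}{lccc}
\hline
Intermediate baryons & $NN$ & $N\Delta+\Delta N$ & $\Delta\Delta$\\ \hline
Vertex: couplings and spin, in units of $g_A^2$ & $-1$ & $12$ & $3$\\
Vertex: isospin, $b=a$ & $1$ & $2/3$ & $2/3$\\
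Vertex: isospin, $b\ne a$ & $-1$ & $1/3$ & $4/3$\\
Vertex: isospin, weighted by $Q$ & $-2$ & $2/3$ & $-10/3$\\
Self-energy: total, weighted by $Q$, in units of $g_A^2$ & $-6$ & $0$ & $6$\\ \hline
\end{tabular}
\end{center}
The part of (18) that depends on $m_a$ has the weights $(-2,4,-2)$. The part linear in $\delta M$ has the weights $(2-6,\,8,\,-10+6)=(-4,8,-4)$. Both are multiples of the same perfect square,
\begin{equation}
K(\omega)=(G_N-G_\Delta)^2=\frac{\Delta^2}{\omega^2(\omega+\Delta)^2}. \tag{19}
\end{equation}
By charge symmetry, the term linear in $\delta M$ has opposite signs in $f_p$ and $f_n$ and is absent from $f_c$. Hence
\[
\Bigl(\frac{f_c}{f_0}-1\Bigr)_{\rm mass}=-\frac{g_A^2(m_\pm^2-m_0^2)}{24\pi^2F^2}\int_0^\infty dk\,k^4\frac{\partial}{\partial m^2}\frac K\omega ,
\]
\[
\Bigl(\frac{f_n}{f_p}-1\Bigr)_{\rm mass}=\frac{g_A^2\,\delta M}{6\pi^2F^2}\int_0^\infty dk\,\frac{k^4}{\omega}\frac{dK}{d\omega}.
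\]
Both integrals converge, and each integrand has a fixed sign. A form factor of modulus at most one in the loop could therefore only reduce their size. Integration by parts gives
\begin{equation}
\begin{aligned}
\Bigl(\frac{f_c}{f_0}-1\Bigr)_{\rm mass}&=\frac{g_A^2(m_\pm^2-m_0^2)}{16\pi^2F^2}\int_0^\infty\frac{k^2K\,dk}{\omega},\\
\Bigl(\frac{f_n}{f_p}-1\Bigr)_{\rm mass}&=-\frac{g_A^2\,\delta M}{2\pi^2F^2}\int_0^\infty k^2K\,dk .
\end{aligned}\tag{20}
\end{equation}
With $x=\omega/m=\cosh s$, the two integrals become
\[
\int_0^\infty ds\Bigl[\frac{r^2-1}{(x+r)^2}-\frac{2}{r(x+r)}-\frac1{x^2}+\frac2{rx}\Bigr],\qquad
m\int_0^\infty ds\Bigl[\frac{r^2+1}{x+r}-\frac{r(r^2-1)}{(x+r)^2}-\frac1x\Bigr].
\]
Now $\int_0^\infty ds/(x+r)=\ell(r)$ and $\int_0^\infty ds/(x+r)^2=(r\ell-1)/(r^2-1)$, with the values $\pi/2$ and $1$ at $r=0$. Equations (9) and (10) follow.

Without the isobar one has $K=1/\omega^2$, and the second integral in (20) equals $-\pi m_\pm/2$ in dimensional regularization. This is the nonanalytic term in (6). Conversely, at large $r$ the bracket in (9) becomes $\ln2r-2+\pi/r$. This reproduces the logarithm in (7) and the $c_3+c_4$ term with its isobar value $c_3+c_4=-g_A^2/4\Delta$.

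5. We turn to the photon loops, using Feynman gauge and a photon mass $\lambda\ll m$, where now $m=m_\pm$. Graphs in which the photon touches only nucleon lines depend analytically on the pion mass. For $f_p$ and $f_n$ there are no others, and their infrared divergences cancel at this order. This completes the derivation of (6).

Consider the vertex $n(P)\to p(P')+\pi^-(q)$. To the required accuracy, $P'q=-M_pmz$ with $z$ given in (4). The equations of motion convert the gauged pseudovector coupling into a pseudoscalar coupling plus a contact term proportional to $(\kappa_p+\kappa_n)\sigma^{\mu\nu}F_{\mu\nu}\gamma_5$. If the photon from this term ends on the pion, the graph contains $\sigma^{\mu\nu}q_\mu q_\nu$ and vanishes. We are left with the wave-function factors and the triangles in which the photon connects the pion to a nucleon. The on-shell factors of the proton and of the pion both equal $1-(\alpha/2\pi)\ln(\lambda^2/\Lambda^2)$, up to constants independent of $m$.

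Put
\[
d_0=k^2-\lambda^2,\qquad d_1=k^2+2P'k,\qquad d_2=k^2-2qk,\qquad B_{ij}=\langle1/d_id_j\rangle ,
\]
and define $\langle(1,k^\mu)/d_0d_1d_2\rangle=(J_0,\;J_1P'^\mu+J_2q^\mu)$. A triangle contributes $-\alpha/4\pi$ times the integral of its numerator over its three denominators. For the proton charge, the numerator acting on $\bar u'$ is
\[
(2\slashed q-\slashed k)(\slashed P'+\slashed k+M_p)\to4P'q-d_1+2\slashed q\slashed k .
\]
Using $\bar u'\slashed q\gamma_5u=-(M_p+M_n)\bar u'\gamma_5u$ and $2Pk=d_1-d_2$, we obtain
\begin{equation}
-\frac{\alpha}{4\pi}\Bigl\{4P'q\,J_0+B_{02}-2B_{01}+2\,\delta M\bigl[M_pJ_1-(M_p+M_n)J_2\bigr]\Bigr\}. \tag{21}
\end{equation}
Here $B_{01}$ is independent of $m$, and $B_{02}=-\ln(m^2/\Lambda^2)+{\rm const}$. With $R=yP'-(1-y)q$,
\[
J_0=-\int_0^1\frac{dy}{2R^2}\ln\frac{R^2}{\lambda^2},\qquad
J_1=\int_0^1\frac{y\,dy}{R^2},\qquad J_2=-\int_0^1\frac{(1-y)\,dy}{R^2}.
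\]
The leading terms of $J_0$ and $J_2$ come from $y=mx/M$ with $x\sim1$, where $R^2\simeq m^2(1+x^2)$. Thus
\[
J_0\simeq-\frac{\pi}{2Mm}\ln\frac{2m}{\lambda},\qquad J_2\simeq-\frac{\pi}{2Mm},
\]
while $J_1\simeq M^{-2}\ln(M/m)$ contributes only at $O(p^4)$.

The anomalous moment of the proton gives the numerator $(\kappa_p/2M)[\slashed q,\slashed k](\slashed P'+\slashed k+M)$. Its part with $\slashed P'+M$ vanishes after integration, since $\bar u'[\slashed q,\slashed P'](\slashed P'+M)=0$. The rest contains
\[
[\slashed q,\slashed k]\slashed k=2d_0\slashed q+(d_2-d_0)\slashed k .
\]
As $\langle k^\mu/d_1d_2\rangle=q^\mu B_{12}$ up to analytic and $O(p^2)$ terms, the integral is $-\kappa_pB_{12}$. The neutron graph has the numerator $(\kappa_n/2M)\gamma_5(\slashed P-\slashed k+M)[\slashed q,\slashed k]$ and gives $+\kappa_nB_{12}$ in the same way. Since $B_{12}={\rm const}-\pi m/M$ by (12), the two graphs add $-\alpha(\kappa_p-\kappa_n)m/4M$. The total photon correction to the on-shell coupling $f_c(\lambda)$ is then
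\begin{equation}
\frac{\alpha}{4\pi}\ln\frac{\Lambda^2}{m^2}+\frac\alpha\pi\ln\frac m\lambda
-\frac{\alpha z}{2}\Bigl(\ln\frac{2m}\lambda-1\Bigr)-\frac{\alpha\mu_vm}{4M}. \tag{22}
\end{equation}

It remains to remove $\lambda$. Write the exchanged-pion propagator as $(2m)^{-1}\int_0^\infty d\tau\,e^{-E\tau}$, with $E=(m^2-t)/2m$. For $\lambda,E\ll m$, the singular dependence on these variables comes from soft photons, which see only the trajectory of the charge [26]. The charge arrives with the proton velocity $v$, travels for a proper time $\tau$ with the $\pi^+$ velocity $n$, and leaves with the final proton. The two proton velocities have the same product $z$ with $n$, and their mutual product is $1+O(p^2)$, so they may be identified. Since $|z|<1$, the path can be taken in Euclidean space, with two kinks of angle $\theta=\arccos z$. The $\tau$ integrand acquires the factor $1-e^2w(\tau,\lambda)$, where
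\begin{equation}
\begin{split}
w={}&-\int_0^\infty\bigl[x+\min(x,\tau)\bigr]\mathcal D(x)\,dx
+2\cos\theta\int_0^\infty ds\int_0^\tau ds'\,\mathcal D(|sv+s'n|)\\
&+\int_0^\infty x\,\mathcal D(|\tau n+xv|)\,dx .
\end{split}\tag{23}
\end{equation}
The photon propagator is $\mathcal D(x)=\lambda K_1(\lambda x)/4\pi^2x$, set to zero for $x<\varepsilon$. The first term contains the self-energies, with mass shifts removed and external legs normalized as usual. The second contains the two kinks, and the third is photon exchange between the two protons. For a straight path the sum vanishes, as it must.

Put $c=\theta\cot\theta$ and use polar coordinates in the plane of $v$ and $n$ for the second term. Then
\begin{equation}
\begin{aligned}
4\pi^2w(\infty,\lambda)&=2(c-1)\Bigl[\ln\frac2{\lambda\varepsilon}-\gamma_E\Bigr],\\
4\pi^2w(\tau,0)&=2(c-1)\ln\frac\tau\varepsilon-1-c+2\cot\theta\int_0^\theta\ln\frac{\sin\theta}{\sin\phi}\,d\phi .
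\end{aligned}\tag{24}
\end{equation}
The first line is already contained in the residue $f_c^2(\lambda)$, so the amplitude for a massless photon involves the difference of the two lines. The cutoff $\varepsilon$ cancels in this difference. To first order in $z$ we have $c=\pi z/2$, and the last term of (24) is $2c\ln2$. The $\tau$ integration replaces $\ln\tau+\gamma_E$ by $-\ln E$ and gives
\begin{equation}
\frac{f_c^2(\lambda)}{m^2-t}\Bigl\{1+\frac\alpha\pi\Bigl[2(1-c)\Bigl(\ln\frac\lambda m-\ln\bigl(1-\tfrac t{m^2}\bigr)\Bigr)+1+c(1-2\ln2)\Bigr]\Bigr\}. \tag{25}
\end{equation}
On inserting (22), $\ln\lambda$ cancels both at leading order and at order $z$. The result has the form (4), with the correction (8) to $f_c$ and a constant $\alpha/2\pi$ that is absorbed in $C_T$. This completes the derivation of (5).

The published pion-photon potentials provide independent checks. At $z=0$, the logarithm in (4) agrees with Eq.~(4) of [13]. Further, at momentum transfers large compared with $m$, the coefficient of the one-pion-exchange structure must be smooth in the quark mass. In this limit Eq.~(4) of [13] and Eq.~(6) of [14] contain the relative terms $(\alpha/2\pi)\ln m^2$ and $\alpha\mu_vm/2M$. Both are cancelled exactly by the first two terms of $2\delta_\gamma$.

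6. For the numerical values we use $g_A=1.29$, which includes the Goldberger--Treiman discrepancy, $F=92.2$ MeV, $\mu_v=4.706$ and the physical masses. We take $c_3=-5.54$ GeV$^{-1}$ and $c_4=4.17$ GeV$^{-1}$ [6, 27]. At $\Lambda=770$ MeV the calculated terms of (5) are as follows.
\begin{center}
\begin{tabular}{lcr}
\hline
Term & Order & Value, \%\\ \hline
Pion logarithm & third & $0.191$\\
Photon logarithm & third & $0.198$\\
$c_3+c_4$ & fourth & $0.222$\\
Recoil in pion loops & fourth & $-0.011$\\
Magnetic moment & fourth & $-0.128$\\
Term in $z$ & fourth & $0.003$\\ \hline
\end{tabular}
\end{center}
Thus
\begin{equation}
f_c/f_0-1=C_T+0.48\%,\qquad f_n/f_p-1=C_S+0.28\% . \tag{26}
\end{equation}
The whole fourth order contributes only $0.09\%$ to $f_c/f_0$. The large shift of $g_A$ found in [16] is governed by $c_4-c_3\simeq10$ GeV$^{-1}$. The splitting instead involves $c_3+c_4\simeq-1.4$ GeV$^{-1}$, and more than half of that term is cancelled by the magnetic one.

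With $m=137.3$ MeV in (9) and $m=m_\pm$ in (10), the mass differences alone give
\begin{equation}
(f_c/f_0-1)_{\rm mass}=0.056\%,\qquad (f_n/f_p-1)_{\rm mass}=-0.23\% . \tag{27}
\end{equation}
The law (2) gives $3.40\%$ and $+0.14\%$. The values (27) differ from the pion-loop terms in (26) because they include the isobar contributions to $C_T$ and $C_S$, which are $-0.28\%$ and $-0.38\%$. They also include higher powers of $m/\Delta$, amounting to $-0.09\%$ and $-0.13\%$. The last two numbers indicate the size of the omitted orders in (26).

A prediction for the full ratio requires an assumption about the remaining short-distance constant. Replacing the pion logarithm and the $c_3+c_4$ term by (27) gives $0.12\%$ for the calculated part of $f_c/f_0-1$. Dimensional analysis suggests that the remainder is of order $\alpha/\pi$ [13]. Allowing twice this value, we estimate
\begin{equation}
f_c^2/f_0^2=1.002(10). \tag{28}
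\end{equation}
This uncertainty is an estimate, not a bound. The data (1) give $0.987(13)$ if correlations are neglected, whereas the law (2) gives $1.069$. To reach the latter value, one would need $C_T\simeq13\,\alpha/\pi$ in (26). We make no analogous prediction for $f_n/f_p$, since the quark-mass part of $C_S$ may exceed the calculated terms.

The good scattering lengths of [7] do not conflict with these results. In the normalization (3), exchange of a pion of mass $m_a$ gives a singlet potential proportional to
\begin{equation}
-\tilde f^{\,2}\,\frac{e^{-m_a\rho}}{\rho},\qquad \tilde f=\frac{m_a}{m_\pm}f, \tag{29}
\end{equation}
at a distance $\rho>0$. The role of the scaling mass is discussed in [1, 28]. The Yukawa potential of [7] has the form (29), so the constant that enters it is $\tilde f$. But $\tilde f_c/\tilde f_0=m_\pm/m_0$ is exactly the statement $f_c=f_0$. The scattering lengths of [7] are therefore obtained unchanged with $f_c=f_0$, which for the input used there means $g_c^2=13.58$. The value $14.52$ arises when the same ratio is also assigned to $f$. We do not predict the scattering lengths themselves, because they depend on an independent charge-dependent contact interaction [29].

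7. To summarize, Eqs.~(5)--(8) give the charge dependence of the pion-nucleon couplings through fourth chiral order, with the charged-pion coupling defined directly by the $np$ amplitude. The new terms are fixed by measured quantities. Being nonanalytic in the quark mass, they cannot be cancelled identically by local contributions. They also show that the percent-level electromagnetic shift of $g_A$ does not produce a comparable splitting of the couplings.

Equations (9) and (10) give the leading one-loop effect of the hadron mass differences in a cutoff-independent form. For $f_c/f_0$ this effect is $0.06\%$, in place of the $3.4\%$ postulated in [7], and the resulting estimate (28) agrees with the determination (1). The constants $C_T$ and $C_S$ remain undetermined. Since they do not depend on $m_u+m_d$, a lattice QCD+QED calculation of the two ratios at one sufficiently small pion mass would fix them. Equations (5) and (6) would then give the physical ratios with no further input.

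\begin{center}
REFERENCES
\end{center}

\begin{enumerate}
\item J. J. de Swart, M. C. M. Rentmeester, and R. G. E. Timmermans, nucl-th/9802084.
\item E. Matsinos, arXiv:1901.01204.
\item J. Rahm \textit{et al.}, Phys. Rev. C \textbf{57}, 1077 (1998).
\item V. Baru \textit{et al.}, Nucl. Phys. A \textbf{872}, 69 (2011).
\item R. Navarro P\'erez, J. E. Amaro, and E. Ruiz Arriola, Phys. Rev. C \textbf{95}, 064001 (2017).
\item P. Reinert, H. Krebs, and E. Epelbaum, Phys. Rev. Lett. \textbf{126}, 092501 (2021).
\item V. A. Babenko and N. M. Petrov, \textit{On the Charge Dependence of the Pion-Nucleon Coupling Constant and Nucleon-Nucleon Low-Energy Scattering Parameters}, arXiv preprint (August 2019).
\item L. K. Morrison, Ann. Phys. \textbf{50}, 6 (1968).
\item A. W. Thomas, P. Bickerstaff, and A. Gersten, Phys. Rev. D \textbf{24}, 2539 (1981).
\item U. van Kolck, J. L. Friar, and T. Goldman, Phys. Lett. B \textbf{371}, 169 (1996).
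\item N. Fettes and U.-G. Mei{\ss}ner, Nucl. Phys. A \textbf{693}, 693 (2001).
\item M. Hoferichter, B. Kubis, and U.-G. Mei{\ss}ner, Nucl. Phys. A \textbf{833}, 18 (2010).
\item U. van Kolck, M. C. M. Rentmeester, J. L. Friar, T. Goldman, and J. J. de Swart, Phys. Rev. Lett. \textbf{80}, 4386 (1998).
\item N. Kaiser, Phys. Rev. C \textbf{73}, 044001 (2006).
\item E. Epelbaum and U.-G. Mei{\ss}ner, Phys. Rev. C \textbf{72}, 044001 (2005).
\item V. Cirigliano, J. de Vries, L. Hayen, E. Mereghetti, and A. Walker-Loud, Phys. Rev. Lett. \textbf{129}, 121801 (2022).
\item L. Gialidi, E. Mereghetti, and J. de Vries, arXiv:2608.14794.
\item O. Tomalak and Y.-B. Yang, arXiv:2608.22845.
\item V. Bernard, N. Kaiser, and U.-G. Mei{\ss}ner, Int. J. Mod. Phys. E \textbf{4}, 193 (1995).
\item G. M\"uller and U.-G. Mei{\ss}ner, Nucl. Phys. B \textbf{556}, 265 (1999).
\item T. Becher and H. Leutwyler, Eur. Phys. J. C \textbf{9}, 643 (1999).
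\item J. Kambor and M. Moj\v{z}i\v{s}, JHEP \textbf{04}, 031 (1999).
\item G. S. Adkins, C. R. Nappi, and E. Witten, Nucl. Phys. B \textbf{228}, 552 (1983).
\item R. Dashen and A. V. Manohar, Phys. Lett. B \textbf{315}, 425 (1993).
\item R. Flores-Mendieta, C. P. Hofmann, E. Jenkins, and A. V. Manohar, Phys. Rev. D \textbf{62}, 034001 (2000).
\item D. R. Yennie, S. C. Frautschi, and H. Suura, Ann. Phys. \textbf{13}, 379 (1961).
\item M. Hoferichter, J. Ruiz de Elvira, B. Kubis, and U.-G. Mei{\ss}ner, Phys. Rev. Lett. \textbf{115}, 192301 (2015).
\item R. Machleidt and M. K. Banerjee, Few-Body Syst. \textbf{28}, 139 (2000).
\item V. Cirigliano \textit{et al.}, Phys. Rev. C \textbf{100}, 055504 (2019).
\end{enumerate}

\end{document}
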